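\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The critical convex source on homogeneous spaces]{The critical convex source for the semilinear heat equation on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the borderline between global existence and blow-up of all nontrivial nonnegative solutions of $u'=Lu+f(u)$, for general convex sources $f$, on every homogeneous Riemannian manifold. If the volume grows polynomially, the Euclidean integral test applies. In all other cases, Fujita's critical power is replaced by $\lambda_0s+\kappa_c\,s/\log^2s$, where $\lambda_0\geq0$ is the bottom of the spectrum and $0<\kappa_c<\infty$. On symmetric spaces of noncompact type, $\kappa_c$ is a Hardy constant of the Weyl chamber. The same law holds on Cayley graphs of non-elementary hyperbolic groups and of polycyclic groups of exponential growth, but not on all Cayley graphs. The main tool is a Poincar\'e inequality at the bottom of the spectrum with a logarithmic remainder of optimal order.
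\end{abstract}

\maketitle

\section{Introduction}

Suppose that a reaction releases heat in a medium $X$, at the rate $f(s)$ when the temperature is $s$. If $L$ is the Laplacian on $X$, the temperature obeys
\begin{equation}\label{RD}\tag{RD}
u'=Lu+f(u),\qquad u(0)=a\geq0 .
\end{equation}
We assume that $f$ is convex, vanishes only at $0$, and satisfies $\int_1^\infty1/f<\infty$. A high initial temperature then leads to blow-up. The question going back to Fujita is whether every nontrivial initial temperature does. If so, we call $f$ \emph{explosive}. The answer depends on the behaviour of $f$ near zero and on the geometry of $X$ at infinity.

In $\R^N$ the matter is well understood. By the work of Fujita \cite{Fu}, completed in the critical case in \cite{Ha,KST}, the power $s^{1+\alpha}$ is explosive exactly if $\alpha N\leq2$. For general sources, subject to technical conditions, the criterion is the divergence of $\int_0^1f(s)s^{-2-2/N}\dd s$, see \cite{KST,LS}.

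Lenz, Schmidt and Zimmermann \cite{LSZ} studied \eqref{RD} for an arbitrary sub-Markovian semigroup $S$ and an arbitrary convex source. They showed that blow-up occurs once $S(T)a$ exceeds the level from which $y'=f(y)$ explodes in time $T$, and they applied this to manifolds, graphs and fractals of polynomial growth. Further criteria in terms of the linear evolution are given in \cite{CFL,MP}. A sharp integral volume test for powers on graphs is proved in \cite{GHHS}.

Much less is known when the volume grows exponentially. On unimodular Lie groups of exponential growth there is no critical power \cite{RY}. On classes of manifolds and graphs for which the bottom $\lambda_0$ of the spectrum of $-L$ is positive, Grillo, Meglioli and Punzo \cite{GMP1,GMP2} proved that $f$ is explosive if $f'(0)>\lambda_0$, and is not if $f(s)\leq\lambda_0s$ near zero. This leaves undecided every strictly convex source with $f'(0)=\lambda_0$. On hyperbolic space, the particular sources $\lambda_0s+s^{1+\alpha}$ were shown to admit global solutions, in an equivalent formulation, by Bandle, Pozio and Tesei \cite{BPT} and by Wang and Yin \cite{WY}. Logarithmic sources with time-dependent coefficients on that space appear in \cite{GKM}. To our knowledge, the order of the critical term beyond $\lambda_0s$ had not been identified on any space of exponential growth.

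The aim of this paper is to identify it on all homogeneous Riemannian manifolds. The answer turns out to be the same for all those of exponential growth, whether or not $\lambda_0$ vanishes. There is a constant $\kappa_c\in(0,\infty)$ such that a source which equals
\[
\lambda_0s+\kappa\,\frac{s}{\log^2s}
\]
near zero is explosive for $\kappa>\kappa_c$ and is not explosive for $\kappa<\kappa_c$. Moreover, every convex source that is not explosive, however irregular, lies below one of these functions near zero (Theorem \ref{thm:hom}). On symmetric spaces of noncompact type we determine $\kappa_c$. In rank one it is $\lambda_0/4$ (Theorem \ref{thm:sym}). The same law holds for all non-elementary hyperbolic groups (Theorem \ref{thm:graphs}). It is not a consequence of homogeneity and a spectral gap alone: on the free product $\Z^5*\Z_2$, even $\lambda_0s+s^{1+\alpha}$ is explosive for small $\alpha$.

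The central step is the inequality
\[
\int|\nabla\phi|^2-\lambda_0\int\phi^2\geq c\int\frac{\phi^2}{\log^2(e/\phi)}\qquad(0\leq\phi\leq1,\ \|\phi\|_2\leq1).
\]
It is a translation invariant relative of the Poincar\'e--Hardy inequality on hyperbolic space \cite{AK,BGG}. For $\lambda_0=0$ it follows from the method of Coulhon and Saloff-Coste \cite{CS1}. That method loses constant factors and cannot retain a positive $\lambda_0$. In that case we apply the maximal ergodic theorem in a non-unimodular group of isometries.

Section \ref{sec:prel} fixes the setting. Sections \ref{sec:ex} and \ref{sec:nonex} reduce existence and non-existence of global solutions to spectral estimates. These estimates and the main result are proved in Section \ref{sec:main}. Section \ref{sec:app} treats manifolds and graphs.

\section{Preliminaries}\label{sec:prel}

Let $(X,m)$ be a $\sigma$-finite measure space. Let $S$ be a strongly continuous semigroup of self-adjoint sub-Markovian operators on $L^2(X,m)$, with generator $L$ and Dirichlet form $\E$. It acts on all spaces $L^p$. We put $\lambda_0=\inf\E(\phi)/\|\phi\|_2^2$. The letters $c$ and $C$ denote positive constants which may change from line to line.

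As in \cite{LSZ}, a \emph{source} is a function $f\colon[0,\infty)\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(f1)] $f$ is convex and continuous.
\item[(f2)] $f(0)=0$, and $f(s)>0$ for $s>0$.
\item[(f3)] $F(s):=\int_s^\infty1/f$ is finite for $s>0$.
\end{enumerate}
The function $g(s):=f(s)/s$ is then nondecreasing and unbounded. We set
\[
\overline\kappa(f):=\limsup_{s\to0+}\,(g(s)-\lambda_0)\log^2s,\qquad
\underline\kappa(f):=\liminf_{s\to0+}\,(g(s)-\lambda_0)\log^2s .
\]
These take values in $[-\infty,\infty]$. As $s/\log^2s$ is convex on $(0,1)$, we can fix for each $\kappa>0$ a source $f_\kappa$ with
\[
f_\kappa(s)=\lambda_0s+\kappa s/\log^2s\qquad(0<s\leq1/2).
\]

\begin{definition}
Let $1\leq p<\infty$ and $a\in L^p_+$. A \emph{global solution} of \eqref{RD} is a function $u\colon[0,\infty)\to L^p_+$ such that $f(u)$ is Bochner integrable in $L^p$ on bounded intervals and
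\begin{equation}\label{IE}
u(t)=S(t)a+\int_0^tS(t-s)f(u(s))\dd s\qquad(t\geq0).
\end{equation}
The source $f$ is \emph{explosive} if there is no global solution for any $p$ and any $a\neq0$.
\end{definition}

Global solutions are continuous in $L^p$. The main theorem of \cite{LSZ} states that the initial value of a global solution satisfies $S(T)a\leq F^{-1}(T)$ almost everywhere, for every $T>0$. We use it to show that only the germ of $f$ at zero matters.

\begin{lemma}\label{lem:germ}
\begin{enumerate}
\item[(a)] Let $a\in L^1_+\cap L^\infty$. If a bounded measurable function $U\geq0$ satisfies \eqref{IE} with $\geq$ in place of equality, then \eqref{RD} has a global solution.
\item[(b)] Let $f$ and $\tilde f$ be sources with $\tilde f\leq f$ near zero. If $f$ is not explosive, then neither is $\tilde f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Picard iterates starting from $0$ increase. They are bounded by $U$, and hence by $e^{Mt}S(t)a$ with $M=g(\sup U)$. Their limit is a global solution in every $L^p$.

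(b) Let $u\neq0$ be a global solution for $f$. The quoted theorem, applied to $u(t)$, shows that $U(t):=\varepsilon S(1)u(t)$ is at most $\varepsilon F^{-1}(1)$. For small $\varepsilon$, Jensen's inequality and convexity give $\varepsilon S(1)f(u)\geq f(U)\geq\tilde f(U)$. So (a) applies to $\tilde f$ and any integrable initial value below $U(0)\neq0$.
\end{proof}

Our geometric setting is the following.

\begin{definition}
A \emph{cocompact space} is a connected Riemannian manifold, or a connected locally finite graph, on which a second countable locally compact group $Q$ acts continuously, properly and cocompactly by isometries.
\end{definition}

On a manifold, $m$ is the volume and $L$ is the Laplace--Beltrami operator. On a graph, $m$ is the counting measure, and
\[
L\phi(x)=\sum_{y\sim x}(\phi(y)-\phi(x)),\qquad|\nabla\phi|^2(x)=\frac12\sum_{y\sim x}(\phi(y)-\phi(x))^2 .
\]
In both cases $\E(\phi)=\int|\nabla\phi|^2\dd m$. We fix a point $o$ and a compact set $Y$ with $QY=X$. We write $B_R$ for the open ball of radius $R$ about $o$, and $\lambda(B_R)$ for its first Dirichlet eigenvalue. The space has \emph{exponential growth} if $m(B_R)\geq e^{cR}$ for large $R$.

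A cocompact space has bounded geometry, and we use the following standard consequences. The operator $S(1)\colon L^2\to L^\infty$ is bounded. The heat kernel $p_t(x,y)$ is positive and continuous, and decays in $d(x,y)$ faster than any exponential. There is $b>0$ such that, for $R\geq1$, the ball $B_R$ is covered by at most $e^{bR}$ balls of radius $1$. Finally, $Q$ is compactly generated and $q\mapsto qo$ is a quasi-isometry.

On such a space, the proof of Lemma \ref{lem:germ} shows that a source which is not explosive admits global solutions for all small multiples of any bounded, compactly supported $a\geq0$.

\section{Existence of global solutions}\label{sec:ex}

The usual way to construct global solutions is to compare them with a multiple of $S(t)a$, see \cite{We}. Near the threshold we need an energy criterion instead.

\begin{theorem}\label{thm:ex}
Assume that $S(1)\colon L^2\to L^\infty$ is bounded. Suppose that, for some $\varepsilon>0$,
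\[
\int f(\phi)\phi\dd m\leq\E(\phi)\qquad\text{for all $\phi\in D(\E)$ with $0\leq\phi\leq\varepsilon$ and $\|\phi\|_2\leq\varepsilon$.}
\]
Then \eqref{RD} has a global solution whenever $\|a\|_2+\|a\|_\infty$ is sufficiently small.
\end{theorem}

\begin{proof}
Let $M=g(\varepsilon)$, and replace $f(s)$ by $Ms$ for $s>\varepsilon$. The modified function is globally Lipschitz, so the modified problem has a global solution $u\geq0$. Since $S$ is analytic, $u$ is continuously differentiable in $L^2$ with values in $D(L)$ for $t>0$. Moreover, $u(t+r)\leq e^{Mr}S(r)u(t)$.

Let $\|a\|_\infty$, $\|a\|_2$ and $\|S(1)\|_{2\to\infty}\|a\|_2$ be at most $e^{-M}\varepsilon$. Then $u\leq\varepsilon$ and $\|u\|_2\leq\varepsilon$ on $[0,1]$. Suppose that these bounds hold on $[0,n]$. On that interval,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|_2^2=\int f(u)u\dd m-\E(u)\leq0,
\]
so $\|u\|_2\leq\|a\|_2$ there. The inequality $u(t+1)\leq e^MS(1)u(t)$ now gives both bounds on $[0,n+1]$. Hence $u\leq\varepsilon$ at all times, and $u$ solves the original problem.
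\end{proof}

When $\lambda_0=0$, the hypothesis can be checked by means of the spectral profile
\[
\Lambda(v):=\inf\{\E(\phi)/\|\phi\|_2^2:0<m(\phi\neq0)\leq v\}
\]
and the familiar truncation argument.

\begin{lemma}\label{lem:trunc}
If $\phi\in D(\E)$, $\phi\geq0$ and $\|\phi\|_2\leq1$, then
\[
\E(\phi)\geq\frac1{16}\int_{\{\phi>0\}}\Lambda(16\phi^{-2})\,\phi^2\dd m .
\]
\end{lemma}

\begin{proof}
For $k\in\Z$, let $\phi_k=\min\{(\phi-2^{k-1})_+,2^{k-1}\}$. The Markov property gives $\sum_k\E(\phi_k)\leq\E(\phi)$. Since $m(\phi_k>0)\leq4^{1-k}$, we have
\[
\E(\phi_k)\geq\Lambda(4^{1-k})\,4^{k-1}\,m(2^k\leq\phi<2^{k+1}).
\]
On the last set, $4^{k-1}>\phi^2/16$. As $\Lambda$ is nonincreasing, summation over $k$ gives the claim.
\end{proof}

\section{Non-existence of global solutions}\label{sec:nonex}

The spectral estimate that produces blow-up is
\begin{equation}\label{balls}
\lambda(B_R)\leq\lambda_0+C/R^2\qquad(R\geq1).
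\end{equation}

\begin{theorem}\label{thm:nonex}
Let $X$ be a cocompact space satisfying \eqref{balls}. Then there is $\kappa^*<\infty$ such that every source with $\overline\kappa(f)>\kappa^*$ is explosive.
\end{theorem}

The proof combines homogeneity with Kaplan's eigenfunction method \cite{Ka}, which we need in the following form.

\begin{lemma}\label{lem:kaplan}
Let $\phi\geq0$ be bounded, with $\int\phi\dd m=1$ and $S(t)\phi\geq e^{-\lambda t}\phi$ for all $t\geq0$. If $u$ is a global solution, then $j(t):=\int u(t)\phi\dd m$ satisfies $f(j(t))\leq\lambda j(t)$ for all $t$.
\end{lemma}

\begin{proof}
By \eqref{IE}, symmetry and Jensen's inequality,
\[
j(t+r)\geq e^{-\lambda r}j(t)+\int_0^re^{-\lambda(r-s)}f(j(t+s))\dd s .
\]
So the lower right Dini derivative of the continuous function $j$ is at least $f(j)-\lambda j$. Suppose that $f(j(t_0))>\lambda j(t_0)$, and put $\theta=1-\lambda/g(j(t_0))>0$. Then $f(s)-\lambda s\geq\theta f(s)$ for $s\geq j(t_0)$. Hence $j$ increases after $t_0$, and $F(j(t))\leq F(j(t_0))-\theta(t-t_0)$. This is impossible for large $t$.
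\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonex}]
Let $u\neq0$ be a global solution. There is $\varepsilon>0$ such that $u(1)\geq S(1)a\geq\varepsilon$ on the $1$-neighbourhood of $Y$. Let $\phi\geq0$ be a first Dirichlet eigenfunction of $B_R$ with integral $1$. It satisfies the hypothesis of Lemma \ref{lem:kaplan} with $\lambda=\lambda(B_R)$, and so do its translates.

Some ball of radius $1$ carries at least the fraction $e^{-bR}$ of the integral of $\phi$. We translate $\phi$ so that the centre of this ball lies in $Y$. Then $j(1)\geq\varepsilon e^{-bR}$, and therefore
\[
g(\varepsilon e^{-bR})\leq\lambda_0+C/R^2\qquad(R\geq1).
\]
It follows that $\overline\kappa(f)\leq Cb^2=:\kappa^*$.
\end{proof}

\section{The critical source}\label{sec:main}

This section contains the main result. We first name its conclusion.

\begin{definition}\label{def:log}
The space $X$ has a \emph{logarithmic threshold} if there are constants $0<\kappa_c\leq\kappa^*<\infty$ such that the following holds for every source $f$.
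\begin{enumerate}
\item[(i)] If $\overline\kappa(f)<\kappa_c$, then $f$ is not explosive.
\item[(ii)] If $\underline\kappa(f)>\kappa_c$ or $\overline\kappa(f)>\kappa^*$, then $f$ is explosive.
\end{enumerate}
\end{definition}

Let $\mu$ be a \emph{right} Haar measure on $Q$. We say that $Q$ has \emph{controlled F\o lner pairs} if there are a compact symmetric generating neighbourhood $\Sigma$ of the identity, and compact sets $A_n$, such that
\begin{equation}\label{folner}
A_n\subseteq\Sigma^{Cn}\qquad\text{and}\qquad0<\mu(A_n\Sigma^n)\leq C\mu(A_n)\qquad(n\geq1).
\end{equation}
This property passes to direct products. Tessera \cite{Te} proved that it holds for connected amenable Lie groups, polycyclic groups, solvable Baumslag--Solitar groups, and wreath products of a finite group with $\Z$. His formulation uses left Haar measure and left multiplication, and becomes \eqref{folner} after inversion.

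\begin{theorem}\label{thm:main}
Let $X$ be a cocompact space of exponential growth for which $Q$ has controlled F\o lner pairs. Then \eqref{balls} holds, and there is $c>0$ such that
\begin{equation}\label{logP}
\E(\phi)-\lambda_0\|\phi\|_2^2\geq c\int_{\{\phi>0\}}\frac{\phi^2}{\log^2(e/\phi)}\dd m
\end{equation}
for all $\phi\in D(\E)$ with $0\leq\phi\leq1$ and $\|\phi\|_2\leq1$. Moreover, $X$ has a logarithmic threshold.
\end{theorem}

\begin{remarks}
(a) The group $Q$ is amenable, but it need not be unimodular. The theorem therefore covers spaces with $\lambda_0>0$. For the hyperbolic plane, for instance, $Q$ is the $ax+b$ group.

(b) The remainder in \eqref{logP} has optimal order. If it held with a smaller positive power of the logarithm, Theorems \ref{thm:ex} and \ref{thm:nonex} would contradict each other.
\end{remarks}

We prepare the proof with four lemmas. The first one is also used for hyperbolic groups.

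\begin{lemma}\label{lem:reduce}
If a cocompact space satisfies \eqref{balls} and some $f_\kappa$ is not explosive, then the space has a logarithmic threshold.
\end{lemma}

\begin{proof}
Let $\kappa_c>0$ be the supremum of all $\kappa$ for which $f_\kappa$ is not explosive. Theorem \ref{thm:nonex} gives $\kappa_c\leq\kappa^*$ and the second part of (ii). The remaining assertions follow from Lemma \ref{lem:germ}(b) by comparison with the sources $f_\kappa$.
\end{proof}

Next we construct a ground state adapted to $Q$. That $\lambda_0$ is attained by twisting with the square root of the modular function is known, see \cite{SW}. We need a quantitative version. Define the continuous homomorphism $\chi\colon Q\to(0,\infty)$ by
\[
\mu(qA)=\chi(q)^2\mu(A).
\]
Let $B$ be a bounded open neighbourhood of $Y$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

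\begin{lemma}\label{lem:h}
There are $\lambda\in\R$ and a positive function $h$ with $-Lh=\lambda h$ and $h(qx)=\chi(q)h(x)$. For every bounded open $B'\supseteq B$ and all measurable $\Phi\geq0$,
\begin{equation}\label{transfer}
\int_Q\int_{B'}\Phi(qy)\dd m(y)\dd\mu(q)\asymp\int_X\Phi\,h^2\dd m .
\end{equation}
\end{lemma}

\begin{proof}
Consider the Banach space of continuous functions with $\psi(qx)=\chi(q)\psi(x)$, normed by $\max_Y|\psi|$. It contains the strictly positive function
\[
x\mapsto\Big(\int_Q\theta(q^{-1}x)\dd\mu(q)\Big)^{1/2},
\]
where $\theta\geq0$ is continuous, compactly supported, and positive on $B$. Its elements grow at most exponentially, so $S(t)$ acts on it. This action is strongly positive, and it is compact by interior parabolic estimates. By the Krein--Rutman theorem, $S(1)$ has a positive eigenfunction $h$, which is unique up to scalars. As $S(t)$ commutes with $S(1)$, we get $S(t)h=e^{-\lambda t}h$ for some $\lambda$.

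By Fubini's theorem, the left side of \eqref{transfer} is $\int\Phi w\dd m$ with $w(x)=\mu\{q:q^{-1}x\in B'\}$. We have $w(qx)=\chi(q)^2w(x)$. On $Y$, the function $w$ is bounded above by properness, and bounded below because $B'$ is a neighbourhood of $Y$. Hence $w\asymp h^2$.
\end{proof}

For compactly supported Lipschitz functions $\psi$, the ground state transform gives
\begin{equation}\label{gst}
\E(h\psi)-\lambda\|h\psi\|_2^2\asymp\int|\nabla\psi|^2h^2\dd m .
\end{equation}
On manifolds the two sides are equal. On graphs we use that $h(x)\asymp h(y)$ for neighbours $x$ and $y$.

\begin{lemma}\label{lem:balls}
If $Q$ has controlled F\o lner pairs, then $\lambda=\lambda_0$ and \eqref{balls} holds.
\end{lemma}

\begin{proof}
By \eqref{gst}, $\lambda\leq\lambda_0$. Let
\[
\psi=\big(1-d(\cdot,A_nB)/(\delta n)\big)_+ .
\]
Recall that $q\mapsto qo$ is a quasi-isometry. So if $\delta>0$ is small and $n$ is large, then $|\nabla\psi|$ vanishes on $qB$ for all $q\notin A_n\Sigma^n$. Moreover, $\psi$ is supported in $B_{Cn}$. By \eqref{transfer},
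\[
\int|\nabla\psi|^2h^2\dd m\leq Cn^{-2}\mu(A_n\Sigma^n),\qquad\int\psi^2h^2\dd m\geq c\,\mu(A_n).
\]
Now \eqref{folner} and \eqref{gst} give $\lambda_0\leq\lambda(B_{Cn})\leq\lambda+C/n^2$.
\end{proof}

We pass from functions on $X$ to functions on $Q$ by averaging. For a compactly supported Lipschitz function $\psi$, put
\[
\Psi(q):=\frac1{m(B)}\int_B\psi(qy)\dd m(y).
\]

\begin{lemma}\label{lem:av}
Uniformly for $\sigma$ in a compact subset of $Q$,
\[
\int_Q\int_B|\psi(qy)-\Psi(q)|^2\dd m(y)\dd\mu(q)+\int_Q|\Psi(q\sigma)-\Psi(q)|^2\dd\mu(q)\leq C\int|\nabla\psi|^2h^2\dd m .
\]
\end{lemma}

\begin{proof}
Choose a bounded connected open set $B'$ containing $B$ and all the sets $\sigma B$. In the manifold case, take it with smooth boundary. The numbers $\Psi(q)$ and $\Psi(q\sigma)$ are the means of $\psi\circ q$ over $B$ and over $\sigma B$. By the Poincar\'e inequality on $B'$, both integrands with respect to $\mu$ are at most $C\int_{B'}|\nabla\psi|^2(qy)\dd m(y)$. Now integrate over $Q$ and use \eqref{transfer}.
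\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:balls} gives \eqref{balls}. Once \eqref{logP} is known, Theorem \ref{thm:ex} shows that $f_\kappa$ is not explosive for $\kappa<c$, and Lemma \ref{lem:reduce} completes the proof. By density and Fatou's lemma, it suffices to prove \eqref{logP} for compactly supported Lipschitz functions.

\emph{Case 1: $Q$ is not unimodular.} Let $0\leq\phi\leq1$ and $\psi=\phi/h$. Choose constants with $0<c_1\leq h\leq c_2$ on $B$, and choose $\tau\in Q$ with $\chi(\tau)\geq\max\{e,2c_2/c_1\}$. The idea is that the bound $\phi\leq1$ forces $\Psi$ to decay exponentially along the orbits of $q\mapsto q\tau$, although this map preserves $\mu$.

Let $q\in Q$ and $y\in B$ with $\phi(qy)>0$. Put
\[
n=1+\lceil\log(1/\phi(qy))\rceil\leq2\log(e/\phi(qy)).
\]
Then $\chi(\tau)^n\geq2c_2/(c_1\phi(qy))$. Since $\psi\leq1/h$, we obtain
\[
\Psi(q\tau^n)\leq\frac1{c_1\chi(q)\chi(\tau)^n}\leq\frac{\phi(qy)}{2c_2\chi(q)}\leq\frac{\psi(qy)}2 .
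\]
Define
\[
D(q)=|\Psi(q\tau)-\Psi(q)|,\qquad D^*(q)=\sup_{N\geq1}\frac1N\sum_{k=0}^{N-1}D(q\tau^k).
\]
By telescoping,
\[
\tfrac12\psi(qy)\leq\psi(qy)-\Psi(q\tau^n)\leq|\psi(qy)-\Psi(q)|+nD^*(q).
\]
Dividing by $n$ gives
\[
\frac{\psi(qy)}{\log(e/\phi(qy))}\leq4|\psi(qy)-\Psi(q)|+4D^*(q).
\]
The map $q\mapsto q\tau$ preserves the $\sigma$-finite measure $\mu$. So the maximal ergodic theorem yields $\|D^*\|_2\leq2\|D\|_2$. We square the last display and integrate over $y\in B$ and $q\in Q$. By \eqref{transfer} and Lemma \ref{lem:av},
\[
\int_{\{\phi>0\}}\frac{\psi^2h^2}{\log^2(e/\phi)}\dd m\leq C\int|\nabla\psi|^2h^2\dd m .
\]
In view of \eqref{gst} and $\lambda=\lambda_0$, this is \eqref{logP}.

\emph{Case 2: $Q$ is unimodular.} Here we may take $h=1$, so that $\lambda_0=0$. We follow \cite{CS1}. Let $\psi$ and $\Psi$ be as in Lemma \ref{lem:av}, and put
\[
\Psi_n(q)=\frac1{\mu(\Sigma^n)}\int_{\Sigma^n}\Psi(q\sigma)\dd\mu(\sigma).
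\]
Lemma \ref{lem:av} and right invariance give $\|\Psi-\Psi_n\|_2\leq Cn\,\E(\psi)^{1/2}$. Left and right invariance give
\[
\|\Psi_n\|_2^2\leq\|\Psi_n\|_\infty\|\Psi_n\|_1\leq\|\Psi\|_1^2/\mu(\Sigma^n).
\]
By exponential growth and \eqref{transfer}, $\mu(\Sigma^n)\geq ce^{cn}$. Using Lemma \ref{lem:av} and \eqref{transfer} once more, we find
\[
\|\psi\|_2\leq Cn\,\E(\psi)^{1/2}+Ce^{-cn}\|\psi\|_1\qquad(n\geq1).
\]
By density, this holds for all $\psi\in D(\E)\cap L^1$. If $m(\psi\neq0)\leq v$, then $\|\psi\|_1\leq\sqrt v\,\|\psi\|_2$. Taking for $n$ a large multiple of $\log v$, we get $\Lambda(v)\geq c/\log^2v$ for $v\geq2$. Lemma \ref{lem:trunc} now gives \eqref{logP}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Laplacians on Riemannian manifolds}

Let $X$ be a connected homogeneous Riemannian manifold. By Guivarc'h's theorem \cite{Gu}, either $X$ has exponential growth, or $m(B_R)\asymp R^N$ for $R\geq1$ and some integer $N\geq0$. The case $N=0$ is that of a compact manifold. There, Lemma \ref{lem:kaplan} with constant $\phi$ shows that every source is explosive.

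\begin{theorem}\label{thm:hom}
Let $X$ be a connected noncompact homogeneous Riemannian manifold.
\begin{enumerate}
\item[(a)] If $X$ has exponential growth, then it satisfies \eqref{logP} and has a logarithmic threshold.
\item[(b)] If $m(B_R)\asymp R^N$, then a source $f$ is explosive if and only if
\[
\int_0^1f(s)s^{-2-2/N}\dd s=\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
(a) The new statement is (a). Part (b) is the classical test of \cite{KST,LS,We} in the present setting, and we prove it only to make the classification complete.

(b) By (a), the source $\lambda_0s+s^{1+\alpha}$ is not explosive for any $\alpha>0$. Equivalently, $v'=Lv+e^{\alpha\lambda_0t}v^{1+\alpha}$ has nontrivial global solutions. This extends the critical case of \cite{BPT,WY} from hyperbolic space to all homogeneous manifolds of exponential growth.

(c) The test in (b) expresses that $g(\|S(t)a\|_\infty)$ is not integrable in time. In this form it fails for exponential growth. If $\lambda_0=0$, as for the geometry Sol, the proof of Theorem \ref{thm:nonex} with $R=t^{1/3}$ gives $\|S(t)a\|_\infty\geq ce^{-Ct^{1/3}}$. So for $f_\kappa$ we have $g(\|S(t)a\|_\infty)\geq ct^{-2/3}$ for large $t$. Nevertheless, global solutions exist when $\kappa<\kappa_c$.
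\end{remarks}

\begin{proof}
(a) The identity component $G$ of the isometry group acts properly and transitively. By Theorem \ref{thm:main} and Tessera's theorem, it suffices to find a closed cocompact subgroup $Q\cong\Z^k\times P$ of $G$ with $P$ connected and solvable.

Let $\overline G=KAN$ be an Iwasawa decomposition of the quotient of $G$ by its radical. Let $P\subseteq G$ be the preimage of the factor $AN$. It is closed, connected and solvable. The centre $\overline Z$ of $\overline G$ is discrete, finitely generated and cocompact in $K$.

A Levi subgroup of $G$ covers $\overline G$, so its centre maps onto $\overline Z$. Its image under the adjoint representation of $G$ is a connected linear semisimple group, and therefore has finite centre. Hence the image of the centre of $G$ has finite index in $\overline Z$. Choose a free abelian subgroup of finite index in this image, and lift a basis of it to the centre of $G$. The lifts generate a group $\Gamma\cong\Z^k$. Then $Q=\Gamma P\cong\Gamma\times P$ is closed and cocompact.

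(b) For $t\geq1$ we have $p_t(x,y)\leq Ct^{-N/2}$, and $p_t(x,y)\geq ct^{-N/2}$ if $d(x,y)\leq4\sqrt t$. See \cite{VSC}, together with the invariance of these bounds under rough isometries \cite{CS2}. Also, $\lambda(B_R)\leq C/R^2$.

Suppose that the integral converges. Then $\int_0^\infty g(2\|S(t)a\|_\infty)\dd t\leq\log2$ for all $a\neq0$ that are small in $L^1\cap L^\infty$. So Lemma \ref{lem:germ}(a) applies to
\[
U(t)=\exp\Big(\int_0^tg(2\|S(s)a\|_\infty)\dd s\Big)S(t)a .
\]

Conversely, let $u\neq0$ be a global solution. By \eqref{IE}, the lower kernel bound and induction, $u\geq y_k:=2^{-kN}M_k$ on $[4^k,2\cdot4^k]\times B_{2^k}$. Here $M_1>0$ is small and
\[
M_{k+1}=M_k+c\,2^{k(N+2)}f(y_k)=M_k\big(1+c\,4^kg(y_k)\big).
\]
Lemma \ref{lem:kaplan}, applied on $B_{2^k}$, gives $4^kg(y_k)\leq C$. Hence $y_k\to0$ and
\[
M_k^{-2/N}-M_{k+1}^{-2/N}\geq cM_k^{-2/N}4^kg(y_k)=c\,y_k^{-2/N}g(y_k).
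\]
Thus $\sum_ky_k^{-2/N}g(y_k)<\infty$. Since $y_{k+1}\geq2^{-N}y_k$, the intervals $[2^{-N}y_k,y_k]$ cover $(0,y_1]$. As $g$ is monotone, $\int_0^1g(s)s^{-1-2/N}\dd s$ converges.
\end{proof}

We now determine the critical constant on a Riemannian symmetric space $X=G/K$ of noncompact type. Let $\fa^+\subset\fa$ be the open positive Weyl chamber. Let $m_\alpha$ be the root multiplicities and $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$, so that $\lambda_0=|\rho|^2$. Put
\[
\kappa_X:=\inf_{0\neq w\in C_c^\infty(\fa^+)}\frac{\int|\nabla w|^2\dd H}{\int w^2\rho(H)^{-2}\dd H}.
\]
Hardy's inequality on the half-space $\{\rho>0\}$ gives $\kappa_X\geq\lambda_0/4$, with equality in rank one.

\begin{theorem}\label{thm:sym}
On a symmetric space of noncompact type, $\kappa_c=\kappa_X$. In particular, $\kappa_c=(n-1)^2/16$ on the $n$-dimensional hyperbolic space of curvature $-1$.
\end{theorem}

\begin{remark}
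The criterion of \cite{LSZ} does not detect this threshold. For every $f_\kappa$ we have $F^{-1}(T)\asymp e^{-\lambda_0T}$ for $T\geq1$. On the other hand, $\|S(T)a\|_\infty\leq Ce^{-\lambda_0T}\|a\|_2$. So for small data the criterion is never met.
\end{remark}

\begin{proof}
We identify $K$-invariant functions with functions of $H\in\overline{\fa^+}$. On them,
\[
L=\Delta_\fa+\sum_{\alpha>0}m_\alpha\coth\alpha(H)\,\langle\alpha,\nabla\,\cdot\,\rangle,
\]
and the volume density is a multiple of $\prod_{\alpha>0}\sinh^{m_\alpha}\alpha(H)$. We also use that $\langle\alpha,\rho\rangle>0$ for $\alpha>0$, and that $\rho(H)\geq c|H|$ on $\overline{\fa^+}$.

\emph{Existence for $\kappa<\kappa_X$.} By the Allegretto--Piepenbrink theorem, there is $w>0$ on $\fa^+$ with $-\Delta_\fa w=\kappa_X\rho^{-2}w$. Let $d(H)$ be the distance to the walls. Since $\rho(H)\geq|\rho|d(H)$, Harnack's inequality and interior estimates give $|\nabla\log w|\leq C/d$. Given $\eta>0$, we can thus choose $H_0\in\fa^+$ with $|\nabla\log w|\leq\eta$ on $H_0+\overline{\fa^+}$. Put
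\[
U(H)=\varepsilon e^{-\rho(H)}w(H+H_0)/w(H_0).
\]
For small $\eta$ we have $\langle\alpha,\nabla U\rangle<0$ for all $\alpha>0$. As $\coth\geq1$, it follows that
\[
-LU\geq-\Delta_\fa U-2\langle\rho,\nabla U\rangle=\big(\lambda_0+\kappa_X\rho(H+H_0)^{-2}\big)U
\]
on the regular set. For small $\varepsilon$ we have $U\leq1/2$ and
\[
\log(1/U)\geq\log(1/\varepsilon)+(1-C\eta)\rho(H)\geq(1-C\eta)\rho(H+H_0).
\]
If $(1-C\eta)^2\kappa_X\geq\kappa$, we obtain $-LU\geq f_\kappa(U)$ on the regular set. This inequality holds weakly on $X$, because $U$ is locally Lipschitz and the singular set has codimension at least two. The maximum principle on an exhaustion of $X$ shows that $U$ satisfies the hypothesis of Lemma \ref{lem:germ}(a) for any integrable $a$ with $0\leq a\leq U$.

\emph{Blow-up for $\kappa>\kappa_X$.} Let $u\neq0$ be a global solution for $f_\kappa$, and fix $\kappa'\in(\kappa_X,\kappa)$. The heat kernel bounds of Anker and Ostellari \cite{AO} imply, for some $\nu>0$,
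\[
p_t(o,\exp(H)o)\geq c\,t^{-\nu}e^{-\lambda_0t-\rho(H)}\qquad(t\geq1,\ |H|\leq2\sqrt t).
\]
Since $f_\kappa(s)\geq\lambda_0s$ for all $s$, iteration of \eqref{IE} gives $u(t)\geq e^{\lambda_0t}S(t)a$.

Choose a smooth domain $\omega\Subset\fa^+$ in the unit ball, and $w\in C_c^\infty(\omega)$, with
\[
\int|\nabla w|^2\dd H<\kappa'\int w^2\rho^{-2}\dd H .
\]
Put $\Omega_R=K\exp(R\omega)o$. For large $R$, on $[R^2,R^4]\times\Omega_R$ we have
\[
u\geq cR^{-4\nu}e^{-\rho(H)}=e^{-(1+o(1))\rho(H)},\qquad\text{and hence}\qquad g(u)\geq W:=\lambda_0+\kappa'\rho(H)^{-2}.
\]

On $R\omega$, the volume density is a multiple of $e^{2\rho(H)}(1+O(e^{-cR}))$. Testing with $e^{-\rho(H)}w(H/R)$ therefore shows that the first Dirichlet eigenvalue of $-L-W$ on $\Omega_R$ is at most $-cR^{-2}$. Let $\phi\geq0$ be a corresponding eigenfunction with integral $1$, and let $j(t)=\int u(t)\phi\dd m$. Iterating \eqref{IE} shows that, on $[R^2,R^4]$, the function $u$ dominates the Dirichlet evolution of $u(R^2)$ under $L+W$ in $\Omega_R$. Hence
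\[
j(R^4)\geq e^{c(R^2-1)}j(R^2)\geq e^{c(R^2-1)-CR}\longrightarrow\infty\qquad(R\to\infty).
\]
However, $-L\phi\leq(\lambda_0+1)\phi$ in $\Omega_R$ for large $R$. So Lemma \ref{lem:kaplan} gives $g(j(R^4))\leq\lambda_0+1$. This is a contradiction, as $g$ is unbounded.
\end{proof}

\begin{remark}
We do not compute $\kappa_c$ for general homogeneous manifolds. We also leave open the sources with $\underline\kappa(f)\leq\kappa_c\leq\overline\kappa(f)\leq\kappa^*$.
\end{remark}

\subsection{Laplacians on graphs}

We consider Cayley graphs with respect to finite symmetric generating sets. If $\mathsf A$ is the adjacency operator, then $-L-\lambda_0=\|\mathsf A\|-\mathsf A$.

\begin{theorem}\label{thm:graphs}
Every Cayley graph of each of the following groups has a logarithmic threshold:
\begin{enumerate}
\item[(a)] polycyclic groups of exponential growth, the Baumslag--Solitar groups $BS(1,n)$ with $n\geq2$, and wreath products of a nontrivial finite group with $\Z$;
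\item[(b)] non-elementary hyperbolic groups.
\end{enumerate}
In particular, this holds for all regular trees of degree at least $3$.
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{thm:main} and \cite{Te}.

For (b), let $G(x,y)=\sum_{n\geq0}\|\mathsf A\|^{-n-1}\mathsf A^n(x,y)$ be the Green function of $-L-\lambda_0$. Write $|x|=d(o,x)$. The function $G$ is finite, and it satisfies $G(x,y)G(y,z)\leq G(o,o)G(x,z)$, see \cite{Wo}. Gou\"ezel \cite{Go} proved that
\begin{equation}\label{ancona}
G(x,z)\leq CG(x,y)G(y,z)
\end{equation}
whenever $y$ lies within a fixed distance of a geodesic from $x$ to $z$. He also proved that the sums $a_j:=\sum_{|x|=j}G(o,x)^2$ are bounded.

We have $\|\mathsf A\|^{-n}\mathsf A^n(o,x)\leq\|\mathsf A\|^{-2k}\mathsf A^{2k}(o,o)$ for $k=\lfloor n/2\rfloor$. By dominated convergence, $G(o,x)\to0$ as $|x|\to\infty$. With \eqref{ancona}, this yields $G(o,x)\leq Ce^{-\beta|x|}$ for some $\beta>0$.

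For a positive sequence $w$ with $w(n+1)\asymp w(n)$, put
\[
U_w(x)=\sum_yG(x,y)G(y,o)w(|y|).
\]
If this is finite, then $(-L-\lambda_0)U_w(x)=G(x,o)w(|x|)$. We claim that
\begin{equation}\label{Uw}
U_w(x)\leq CG(x,o)\sum_{k=0}^{|x|}\sum_{j\geq0}a_jw(k+j).
\end{equation}
Let $x_0=o,\dots,x_{|x|}=x$ be a geodesic. Since triangles are thin, for each $y$ some $x_k$ lies within bounded distance of geodesics from $y$ to $o$ and from $y$ to $x$. Then $|y|=k+d(x_k,y)+O(1)$ and
\[
G(x,y)G(y,o)\leq CG(x,x_k)G(x_k,y)^2G(x_k,o)\leq CG(x,o)G(x_k,y)^2 .
\]
Summation over $y$ proves \eqref{Uw}.

Take first $w(n)=(1+n)^{-3/2}$. Then $U_w\leq CG(\cdot,o)(1+|x|)^{1/2}$, and so
\[
(-L-\lambda_0)U_w\geq c(1+|x|)^{-2}U_w .
\]
For small $\varepsilon$, the function $U=\varepsilon U_w$ satisfies $U\leq1/2$ and $\log(1/U)\geq\beta(1+|x|)/2$. Hence $-LU\geq f_\kappa(U)$ for small $\kappa$. By Lemma \ref{lem:germ}(a), such $f_\kappa$ is not explosive.

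By Lemma \ref{lem:reduce}, it remains to prove \eqref{balls}. Inequality \eqref{ancona} gives $a_{j+k}\leq Ca_ja_k$. If $\inf_ja_j=0$, then $a_j\leq Ce^{-2\delta j}$ for some $\delta>0$. In that case \eqref{Uw}, with $w(n)=e^{\delta n}$, would give a positive function with $-LU_w\geq(\lambda_0+c)U_w$. This contradicts the definition of $\lambda_0$. Therefore $a_j\asymp1$.

Now let $\psi(x)=(R-\big||x|-2R\big|)_+$ and $\phi=G(\cdot,o)\psi$. The function $G(\cdot,o)$ is annihilated by $L+\lambda_0$ away from $o$. So the ground state transform gives $\E(\phi)-\lambda_0\|\phi\|_2^2\leq CR$, while $\|\phi\|_2^2\geq cR^3$ for large $R$. This proves \eqref{balls}.
\end{proof}

\begin{remark}
On an arbitrary Cayley graph, the proof of Theorem \ref{thm:nonex} can be run with finite sets in place of balls. It shows that a source which is not explosive satisfies $g(\varepsilon/v)\leq\Lambda(v)$ for some $\varepsilon>0$ and all $v\geq1$. Conversely, by Theorem \ref{thm:ex} and Lemma \ref{lem:trunc}, $f$ is not explosive if $g(s)\leq\Lambda(16s^{-2})/16$ near zero. For $\Z_2\wr\Z^d$ one has $\Lambda(v)\asymp(\log v)^{-2/d}$, see \cite{BPS}. So on this group the critical source has order $s/|\log s|^{2/d}$.
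\end{remark}

Finally, we show that a spectral gap does not rule out explosive power terms. The mechanism is the one behind Cartwright's anomalous return probabilities on free products \cite{Ca}.

\begin{example}
Let $X$ be the standard Cayley graph of the non-amenable group $\Z^d*\Z_2$ with $d\geq5$. We claim that $f(s)=\lambda_0s+s^{1+\alpha}$ is explosive whenever $\alpha d<2$.

Let $\Delta$ be the Laplacian of $\Z^d$, and let $r(\eta)=(\eta-\Delta)^{-1}(0,0)$. By the Fourier transform, $e^{t\Delta}(0,0)\leq\min\{1,(4t)^{-5/2}\}$. Hence
\[
|r'(\eta)|\leq\int_0^\infty t\,e^{t\Delta}(0,0)\dd t<1/2 .
\]

Deleting an edge labelled by the generator of $\Z_2$ splits $X$ into two isomorphic rooted branches. For $E>\|\mathsf A\|$, let $\sigma$ be the entry at the root of the resolvent of a branch at $E$. By the Schur complement formula, the compression of $(E-\mathsf A)^{-1}$ to the subgroup $\Z^d$ is $(\eta-\Delta)^{-1}$, where $\eta=E-2d-\sigma>0$.

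A branch is a copy of $\Z^d$ with further branches attached at all vertices except the root. Hence $1/\sigma=1/r(\eta)+\sigma$. Let $\Theta$ be the inverse of $\sigma\mapsto\sigma/(1-\sigma^2)$ on $[0,1)$, so that $0<\Theta'\leq1$. Then
\[
E=2d+\eta+\Theta(r(\eta)),
\]
and the right side has derivative at least $1/2$ in $\eta$. As $E$ decreases to $\|\mathsf A\|$, the number $\eta$ must decrease to $0$. Otherwise $(E-\mathsf A)^{-1}(o,o)=r(\eta)$ would extend analytically across $E=\|\mathsf A\|$, contrary to Pringsheim's theorem. Therefore $\eta\leq2\varepsilon$ for $E=\|\mathsf A\|+\varepsilon$.

Suppose that $u$ is a global solution with $a(o)>0$. By Lemma \ref{lem:kaplan} with point masses, $u$ is bounded. Jensen's inequality shows that $V=\varepsilon\int_0^\infty e^{-\varepsilon t}u(t)\dd t$ satisfies
\[
(\|\mathsf A\|+\varepsilon-\mathsf A)V\geq\varepsilon a+V^{1+\alpha}.
\]
Consequently $V\geq(\eta-\Delta)^{-1}(\varepsilon a+V^{1+\alpha})$ on $\Z^d$. Let $\phi$ be the first Dirichlet eigenfunction of a cube in $\Z^d$ centred at $o$, with side of order $\varepsilon^{-1/2}$, normalized by $\sum\phi=1$. Then $(\eta-\Delta)^{-1}\phi\geq\phi/(C\varepsilon)$ and $\phi(o)\geq c\varepsilon^{d/2}$. So $j=\sum V\phi$ satisfies
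\[
C\varepsilon j\geq c\,\varepsilon^{1+d/2}+j^{1+\alpha}.
\]
Thus $c\,\varepsilon^{d/2}\leq j\leq C\varepsilon^{1/\alpha}$ for all small $\varepsilon$, which forces $\alpha d\geq2$.
\end{example}

\end{document}
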